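\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\la}{\lambda}
\newcommand{\U}{U(\mathfrak{gl}_N)}
\newcommand{\Un}{U(\mathfrak{gl}_n)}
\newcommand{\state}[1]{\left\langle #1 \right\rangle}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}{Example}

\begin{document}
\title{A short proof of three--dimensional Gaussian fluctuations for non--commutative random surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short, self--contained proof of Kuan's theorem that the shifted power sums of a non--commutative random walk on $\U$ are asymptotically Gaussian, with an explicit covariance along both space--like and time--like paths.

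After normal ordering, the Markov operator is the translation $A\mapsto A+t$ of a matrix variable. The traces of powers of $A-t$ are then martingales, and they satisfy Wick's formula in the limit because a permutation of $K$ points with no fixed point has at most $K/2$ cycles. One residue computation expresses the shifted power sums through these martingales.
\end{abstract}

\section{Introduction}
We begin with the origin of the problem and what is known about it.

Borodin and Ferrari \cite{BF} studied a growing random surface in the anisotropic Kardar--Parisi--Zhang class. It is determinantal along \textit{space--like paths}, on which the level decreases as time increases, and there its fluctuations are described by the Gaussian free field. For corners of time--dependent Wigner matrices, Borodin \cite{Bo} obtained a limiting Gaussian field with no restriction on levels and times. Kuan \cite{K} connected the two by a non--commutative random walk on $\U$. His walk agrees with the surface along space--like paths, and his main result \cite[Theorem 5.2]{K} finds its Gaussian limit along \textit{time--like paths} too.

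The proof in \cite{K} rests on two substantial theorems. Gaussianity is taken from the central limit theorem of Borodin and Bufetov \cite{BB}. The space--like covariance is taken from the determinantal asymptotics of \cite{BF}, once the walk has been matched with the surface. Estimates on products of central elements and an identity between Laurent coefficients then give the time--like covariance. Later work treats quantum groups \cite{K2}, orthogonal groups \cite{Z} and conservation operator processes \cite{Sa}. These are different processes, and we know of no other proof of Kuan's theorem.

The proof below uses no earlier limit theorem and no particle system, and it treats all orderings of levels and times at once. From representation theory it needs only the Poincar\'e--Birkhoff--Witt theorem, the Harish--Chandra isomorphism and Weyl's character formula.

One point about the statement needs care. In \cite{K}, all observables are brought back to the earliest time by the Markov operator. For that vector, the printed covariance is correct when one of the two observables belongs to the earliest time, but can fail otherwise (Example \ref{Literal}). It is correct for all pairs when the observables are evaluated along the walk itself. Theorem \ref{Main} proves joint Gaussian convergence in both settings and gives the full covariance matrix in each.

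Several ingredients are borrowed. The normal ordering is Olshanski's \textit{special symmetrization} \cite{KO,OO}. Our martingales are translates of the central elements $p^{\#}_{\rho}$ of \cite{KO}, which are also used in \cite{BB}; see \cite{HP} for related Casimir processes in Fock space. The plan of proving a limit theorem for elements indexed by cycles and then changing generators is Kerov's \cite{IO}. See \cite{H} for a version of its first step by counting, and \cite{M} for Schur--Weyl measures. Sums over permutations like the one in Proposition \ref{Moments} are standard for random matrices \cite{MS}, and we obtain ours from Fa\`a di Bruno's formula, as in \cite[Proposition 4.1]{K}. The contour integral in Proposition \ref{Symbol} is the usual one for the first Macdonald operator at $q=t$ \cite[Section 2.2.3]{BC}. The simplification comes from centring the \textit{matrix variable}, inside the normal ordering. This removes all fixed points from the permutations, so that no cumulants, genus bounds or filtrations by weight are needed.

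The paper is arranged as follows. Section 2 defines the normal ordering and Section 3 rewrites the walk in terms of it. Section 4 proves two exact formulas for central elements. Section 5 states the theorem and deduces it by taking the limit of each formula.

\section{Preliminaries}
We write $a\wedge b=\min(a,b)$, and $[u^l]f$ for the coefficient of $u^l$ in $f$. A scalar used as a matrix means that multiple of the identity. The upper left $n\times n$ corner of a matrix $A$ is $A_n$.

\subsection{Representation Theory}
The enveloping algebra $\U$ has generators $E_{ab}$, involution $E_{ab}^*=E_{ba}$ and coproduct $\Delta E_{ab}=E_{ab}\otimes 1+1\otimes E_{ab}$. It contains $\Un$ for $n\leq N$, and $N$ will always be at least as large as every level under consideration. It is paired with holomorphic functions $f(g)$ of an $N\times N$ matrix by
$$
(y_1\cdots y_m,f)=\partial_{s_1}\cdots\partial_{s_m}f(e^{s_1y_1}\cdots e^{s_my_m})\Big|_{s=0},\qquad y_1,\ldots,y_m\in\mathfrak{gl}_N .
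$$
The definition and the Leibniz rule give
\begin{equation}\label{Pairing}
(XY,f)=(X\otimes Y,f(g_1g_2)),\qquad (\Delta X,f_1\otimes f_2)=(X,f_1f_2).
\end{equation}

Define the \textit{symbol} of $X\in\U$ to be
$$
\widehat X(A)=\big(X,e^{\Tr A(g-1)}\big).
$$
The symbol of $y_1\cdots y_m$ is $\prod_i\Tr(Ay_i)$ plus a polynomial of lower degree. By the Poincar\'e--Birkhoff--Witt theorem, $X\mapsto\widehat X$ is therefore a degree--preserving linear bijection from $\U$ to the polynomials in the entries of $A$. Its inverse is the normal ordering. For $X\in\Un$ the symbol depends only on $A_n$, and it can be computed with $N=n$.

For $k\geq 0$, let $\Psi_k^{(n)}$ be the central element of $\Un$ that acts on the irreducible representation of highest weight $\la$ by the scalar
$$
\sum_{i=1}^n(\la_i-i+1)^k .
$$
By the Harish--Chandra isomorphism it exists, is unique and has degree $k$. It is self--adjoint because these scalars are real. These are the observables of \cite{K}; their explicit expression in the $E_{ab}$ will not be needed.

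\subsection{Non--commutative probability}
Let $X_1,\ldots,X_r$ be self--adjoint elements of a $*$--algebra with a state $\phi$, all depending on a parameter $L$. They \textit{converge with respect to $\phi$} to a real random vector $(\xi_1,\ldots,\xi_r)$ if $\phi(X_{i_1}\cdots X_{i_m})\to\E[\xi_{i_1}\cdots\xi_{i_m}]$ for every word $i_1,\ldots,i_m$. For a centred Gaussian vector, the latter moment is given by Wick's formula: it is the sum, over all pairings of $\{1,\ldots,m\}$, of the product of the covariances of the pairs.

\section{Non--commutative random walk on $\U$}
We recall the walk of \cite{K}. Let $\kappa_t(g)=e^{t\Tr(g-1)}$. The states and the Markov operators are
$$
\state{X}_t=(X,\kappa_t),\qquad P_t=(\mathrm{id}\otimes\state{\cdot}_t)\circ\Delta .
$$
Let $s_1<\cdots<s_d$ list the positive times under consideration, and put $s_0=0$. Give $\U^{\otimes d}$ the state $\omega=\bigotimes_{p=1}^d\state{\cdot}_{s_p-s_{p-1}}$. The walk at time $s_p$ is the algebra morphism $J_{s_p}:\U\to\U^{\otimes d}$ given by the iterated coproduct into the first $p$ factors. (In \cite{K} these dilation maps are written $j_{s_p}$, and each factor is represented on $L^2(U(N))$. This does not change any moment.) Both $P_t$ and $J_t$ commute with $*$, and $\omega(J_tX)=\state{X}_t$ by \eqref{Pairing}.

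For a matrix variable $x_i$, let $\partial_i$ be the matrix whose $(a,b)$ entry is $\partial/\partial(x_i)_{ba}$.

\begin{proposition}\label{Walk}
(1) We have $\state{X}_t=\widehat X(t)$ and $\widehat{P_tX}(A)=\widehat X(A+t)$.

(2) For times $t_1,\ldots,t_r$ in any order,
$$
\omega\big(J_{t_1}(X_1)\cdots J_{t_r}(X_r)\big)=\prod_{i=1}^r\widehat X_i(\partial_i+t_i)\;e^{\Phi}\Big|_{x_1=\cdots=x_r=0},
$$
where
$$
\Phi=\sum_{m\geq 2}\ \sum_{i_1<\cdots<i_m}(t_{i_1}\wedge\cdots\wedge t_{i_m})\Tr(x_{i_1}\cdots x_{i_m}).
$$
\end{proposition}
\begin{proof}
(1) The first identity is the definition. By \eqref{Pairing}, the symbol of $P_tX$ is $(X,e^{\Tr A(g-1)}\kappa_t)$, which gives the second.

(2) The $p$--th tensor factor receives a coproduct component of $X_i$ exactly when $t_i\geq s_p$. So by \eqref{Pairing}, the moment is the pairing of $X_1\otimes\cdots\otimes X_r$ with
$$
\prod_{p=1}^d\kappa_{s_p-s_{p-1}}\Big(\prod_{i:\,t_i\geq s_p}g_i\Big),
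$$
where the inner product is in increasing order of $i$. Put $g_i=1+x_i$ and multiply out. In the exponent, the coefficient of $\Tr(x_{i_1}\cdots x_{i_m})$ telescopes to $t_{i_1}\wedge\cdots\wedge t_{i_m}$, so the function equals $\kappa_{t_1}(g_1)\cdots\kappa_{t_r}(g_r)\,e^{\Phi}$. Now apply, in each variable, the identity
$$
(X,\kappa_tf)=\widehat X(\partial+t)f(1+x)\Big|_{x=0}.
$$
It holds because both sides are finite linear combinations of derivatives of $f$ at $1$, and they agree for every $f=e^{\Tr A(g-1)}$.
\end{proof}

\section{Restriction to centre}
For a partition $\rho=(\rho_1,\rho_2,\ldots)$ of size $|\rho|$, let $p_\rho(B)=\prod_m\Tr B^{\rho_m}$. Define $W^{(n)}_\rho(t)\in\Un$ to be the element with symbol $p_\rho(A_n-t)$. Proposition \ref{Walk}(1) gives the martingale property
\begin{equation}\label{Martingale}
P_{t-s}W^{(n)}_\rho(t)=W^{(n)}_\rho(s),\qquad s\leq t.
\end{equation}

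We first compute the joint moments of these elements. Given nonempty partitions $\rho^1,\ldots,\rho^r$, take a set $S=S_1\sqcup\cdots\sqcup S_r$ with $|S_i|=|\rho^i|$. Say that $e\in S_i$ has \textit{colour} $i(e)=i$. Fix a permutation $\gamma$ of $S$ that preserves each $S_i$ and has cycle type $\rho^i$ on it. Call a permutation of $S$ \textit{admissible} if each of its cycles can be written as $(e_1\,\cdots\,e_m)$ with $m\geq 2$ and $i(e_1)<\cdots<i(e_m)$.

\begin{proposition}\label{Moments}
For any levels $n_i$ and times $t_i$,
$$
\omega\Big(J_{t_1}W^{(n_1)}_{\rho^1}(t_1)\cdots J_{t_r}W^{(n_r)}_{\rho^r}(t_r)\Big)
=\sum_{\sigma}\ \prod_{c\in\sigma}\min_{e\in c}t_{i(e)}\prod_{c\in\sigma\gamma^{-1}}\min_{e\in c}n_{i(e)},
$$
where the sum is over admissible $\sigma$ and the products are over cycles.
\end{proposition}
\begin{proof}
In Proposition \ref{Walk}(2) the shifts by $t_i$ cancel. Since $p_\rho$ is invariant under transposition, the operator applied to $e^\Phi$ is
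$$
\sum_a\prod_{e\in S}\frac{\partial}{\partial(x_{i(e)})_{a(e),a(\gamma e)}},
$$
summed over integer labellings with $1\leq a(e)\leq n_{i(e)}$. Fix $a$. By Fa\`a di Bruno's formula, the derivative of $e^\Phi$ at $0$ is a sum over set partitions of $S$, in which each block contributes the corresponding derivative of $\Phi$ at $0$.

A block contributes zero unless it has $m\geq2$ elements, all of different colours. List them as $e_1,\ldots,e_m$ by increasing colour, and put $e_{m+1}=e_1$. The contribution is then $\min_p t_{i(e_p)}$ if $a(\gamma e_p)=a(e_{p+1})$ for all $p$, and zero otherwise. Reading the blocks as cycles turns these set partitions into the admissible permutations $\sigma$, and the condition on $a$ becomes $a\circ\gamma=a\circ\sigma$. This says that $a$ is constant on each cycle $c$ of $\sigma\gamma^{-1}$, where it has $\min_{e\in c}n_{i(e)}$ possible values.
\end{proof}

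\begin{example}
For $\rho^1=\rho^2=(3)$ there are six admissible permutations, and
$$
\state{W^{(n)}_{(3)}(t)^2}_t=3t^3(n^3+n).
$$
At $n=1$ this is $3!\,t^3$, the squared norm of the third monic Charlier polynomial.
\end{example}

Next we compute the symbol of $\Psi_k^{(n)}$.

\begin{proposition}\label{Symbol}
Let $A$ be an $n\times n$ matrix and $q=e^h$. As Taylor series in $h$,
\begin{equation}\label{Generating}
\sum_{k\geq0}\frac{h^k}{k!}\widehat{\Psi}^{(n)}_k(A)
=\frac{q^{1-n}}{q-1}\left(\frac1{2\pi\ii}\oint e^{(q-1)z}\,\frac{\det(qz-A)}{\det(z-A)}\,\frac{dz}{z}-1\right),
\end{equation}
where the contour encloses $0$ and the eigenvalues of $A$.
\end{proposition}
\begin{proof}
The bracket vanishes at $h=0$, so the right side is holomorphic for $|h|<2\pi$. By continuity, we may assume that the eigenvalues $a_1,\ldots,a_n$ of $A$ are distinct and nonzero. Put $V=\prod_{i<j}(a_i-a_j)$ and
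$$
D_kf=V^{-1}\sum_{i=1}^n(a_i\partial_{a_i}-n+1)^k(Vf).
$$
Weyl's formula for the irreducible characters is $\chi_\la(A)=V^{-1}\det[a_i^{\la_j+n-j}]$. Hence
$$
\big(\Psi_k^{(n)},\chi_\la(Ag)\big)=\sum_{j=1}^n(\la_j-j+1)^k\,\chi_\la(A)=D_k\chi_\la(A).
$$
Each $(\Tr g)^m$ is a finite sum of the $\chi_\la(g)$, being the character of $(\C^n)^{\otimes m}$. Summing the exponential series therefore gives $\widehat\Psi_k^{(n)}(A)=e^{-\Tr A}D_ke^{\Tr A}$. Since $e^{ha_i\partial_{a_i}}$ replaces $a_i$ by $qa_i$, the left side of \eqref{Generating} is
$$
q^{1-n}\sum_{i=1}^ne^{(q-1)a_i}\prod_{j\neq i}\frac{qa_i-a_j}{a_i-a_j}.
$$
On the right side, the residues at the $a_i$ give the same sum, and the residue at $0$ cancels the $-1$.
\end{proof}

\section{Covariance Structure}
Fix real numbers $\eta_i,\tau_i>0$ and integers $k_i\geq1$ for $1\leq i\leq r$. Put $N_i=\lfloor\eta_iL\rfloor$, $t_i=\tau_iL$ and
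$$
Y_i=L^{-k_i}\Big(\Psi^{(N_i)}_{k_i}-\state{\Psi^{(N_i)}_{k_i}}_{t_i}\Big).
$$
Also put
$$
\varphi_i(u)=\Big(u+\tau_i+\frac{\eta_i\tau_i}{u}\Big)^{k_i},\qquad
C_{ij}(\theta)=\sum_{l\geq1}l\,\theta^l(\eta_i\wedge\eta_j)^l\,[u^l]\varphi_i\,[u^l]\varphi_j .
$$

\begin{theorem}\label{Main}
Let $L\to\infty$.

(1) With respect to $\omega$, the vector $(J_{t_1}Y_1,\ldots,J_{t_r}Y_r)$ converges to a centred Gaussian vector with covariance $C_{ij}(\tau_i\wedge\tau_j)$. For $\tau_i\leq\tau_j$ and $\eta_i\geq\eta_j$ this equals
\begin{equation}\label{Space}
\frac1{(2\pi\ii)^2}\iint\limits_{|z|>|w|}(\eta_iz^{-1}+\tau_i+\tau_iz)^{k_i}(\eta_jw^{-1}+\tau_j+\tau_jw)^{k_j}\frac{dz\,dw}{(z-w)^2},
\end{equation}
and for $\tau_i\leq\tau_j$ and $\eta_i<\eta_j$ it equals
\begin{equation}\label{Time}
\frac1{(2\pi\ii)^2}\iint\limits_{|z|>|w|}\Big(\eta_j\frac{\tau_j}{\tau_i}z^{-1}+\tau_j+\tau_iz\Big)^{k_j}(\eta_iw^{-1}+\tau_i+\tau_iw)^{k_i}\frac{dz\,dw}{(z-w)^2}.
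\end{equation}

(2) Suppose $\tau_1=\min_i\tau_i$. With respect to $\state{\cdot}_{t_1}$, the vector $(Y_1,P_{t_2-t_1}Y_2,\ldots,P_{t_r-t_1}Y_r)$ converges to a centred Gaussian vector with covariance $C_{ij}(\tau_1)$. In particular, its covariance is given by \eqref{Space} and \eqref{Time} whenever $\tau_i=\tau_1$.
\end{theorem}

Since $\state{P_{t_i-t_1}X}_{t_1}=\state{X}_{t_i}$, the vector in (2) is that of \cite[Theorem 5.2]{K}, with each entry centred by its own mean. The condition $\tau_i=\tau_1$ is not stated there, but it cannot be dropped.

\begin{example}\label{Literal}
Take $k_2=1$ and $\tau_2>\tau_1$. The symbol of $\Psi_1^{(n)}$ is $\Tr A_n$ plus a constant, so $P_{t_2-t_1}Y_2=L^{-1}W^{(N_2)}_{(1)}(t_1)$. Its variance under $\state{\cdot}_{t_1}$ is $N_2t_1/L^2\to\eta_2\tau_1$. Formula \eqref{Space} with $i=j=2$ gives $\eta_2\tau_2$, which is the limiting variance of $J_{t_2}Y_2$.
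\end{example}

The theorem follows from the next two propositions, which are the limits of the two formulas of Section 4.

\begin{proposition}\label{Wick}
Let $M_i=L^{-|\rho^i|}J_{t_i}W^{(N_i)}_{\rho^i}(t_i)$ for fixed nonempty partitions $\rho^i$. Then $\omega(M_1\cdots M_r)=O(1)$. If every $\rho^i$ has a single part $l_i$, then
$$
\omega(M_1\cdots M_r)\longrightarrow\sum_{\pi}\prod_{\{i,j\}\in\pi}\delta_{l_il_j}\,l_i\,(\tau_i\wedge\tau_j)^{l_i}(\eta_i\wedge\eta_j)^{l_i},
$$
where $\pi$ runs over the pairings of $\{1,\ldots,r\}$.
\end{proposition}
\begin{proof}
An admissible $\sigma$ changes the colour of every point. So does $\sigma\gamma^{-1}$, because $\gamma$ preserves colours. Neither has a fixed point, so each has at most $|S|/2$ cycles. Every term in Proposition \ref{Moments} is thus $O(L^{|S|})$, which is the first claim.

A term survives division by $L^{|S|}$ exactly when $\sigma$ and $\sigma\gamma^{-1}$ are both involutions, that is, when
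$$
\sigma^2=1\quad\text{and}\quad\sigma\gamma=\gamma^{-1}\sigma .
$$
Suppose each $S_i$ is a single cycle of $\gamma$. These equations then say that $\sigma$ exchanges the $S_i$ in pairs of equal size, reversing their cyclic orders. For a pair $S_i,S_j$ of size $l$ there are $l$ such exchanges, one for each choice of the image of a given point. On $S_i\cup S_j$, both $\sigma$ and $\sigma\gamma^{-1}$ consist of $l$ transpositions joining colour $i$ to colour $j$. The pair therefore contributes $l\,(t_i\wedge t_j)^l(N_i\wedge N_j)^l$.
\end{proof}

\begin{proposition}\label{Linear}
Fix $\eta,\tau>0$ and $k\geq1$, and let $n=\lfloor\eta L\rfloor$, $t=\tau L$. For large $L$ there are scalars $c_\rho(L)$ such that
$$
L^{-k}\Big(\Psi_k^{(n)}-\state{\Psi_k^{(n)}}_t\Big)=\sum_{1\leq|\rho|\leq k}c_\rho(L)\,L^{-|\rho|}W^{(n)}_\rho(t).
$$
As $L\to\infty$, we have $c_{(l)}(L)\to[u^l](u+\tau+\eta\tau/u)^k$, and $c_\rho(L)\to0$ if $\rho$ has two or more parts.
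\end{proposition}
\begin{proof}
In \eqref{Generating} substitute
$$
h=s/L,\qquad A=L(\tau+B),\qquad z=L(\tau+u),\qquad qz=L(\tau+v),
$$
with $|s|=1$, $\|B\|\leq1$ and the contour $|u|=\tau+2$. Then $L(v-u)\to s(\tau+u)$; this limit and those below are uniform in $s$ and $u$. In particular $|v|\geq2$ for large $L$, so we have the absolutely convergent expansion
$$
\frac{\det(qz-A)}{\det(z-A)}=\frac{\det(v-B)}{\det(u-B)}=\Big(\frac vu\Big)^n\exp\Big(\sum_{l\geq1}d_l\Tr B^l\Big),\qquad d_l=\frac{u^{-l}-v^{-l}}{l}.
$$
Expand the exponential, and note that $dz/((q-1)z)=du/(v-u)$. The right side of \eqref{Generating} becomes a term independent of $B$ plus $\sum_{\rho\neq\emptyset}G_\rho(s)p_\rho(B)$, where
$$
G_\rho(s)=\frac1{2\pi\ii}\oint q^{1-n}e^{L(v-u)}\Big(\frac vu\Big)^n\prod_{l\geq1}\frac{d_l^{m_l}}{m_l!}\;\frac{du}{v-u}
$$
and $m_l$ is the number of parts of $\rho$ equal to $l$.

Let $c_\rho(L)=k!\,[s^k]G_\rho(s)$, computed by Cauchy's formula on $|s|=1$. Then
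$$
L^{-k}\Big(\widehat\Psi^{(n)}_k(t+LB)-\widehat\Psi^{(n)}_k(t)\Big)=\sum_{\rho\neq\emptyset}c_\rho(L)\,p_\rho(B).
$$
The left side has degree at most $k$ in $B$, so the homogeneous components of higher degree on the right vanish and can be omitted. Since $p_\rho(B)=L^{-|\rho|}p_\rho(A-t)$, this is the required identity, written for symbols.

For the limits, observe that
$$
q^{1-n}e^{L(v-u)}\Big(\frac vu\Big)^n\longrightarrow e^{-s\eta}\,e^{s(\tau+u)}\,e^{s\eta(\tau+u)/u}=e^{s(u+\tau+\eta\tau/u)},
$$
while $d_l/(v-u)\to u^{-l-1}$ and $d_l\to0$. Hence $G_{(l)}(s)\to[u^l]e^{s(u+\tau+\eta\tau/u)}$, and $G_\rho(s)\to0$ if $\rho$ has two or more parts. Cauchy's formula gives the limits of the $c_\rho(L)$.
\end{proof}

\begin{example}
The symbol of $\Psi_2^{(n)}$ is $\Tr A_n^2+\Tr A_n$ plus a constant. So for $k=2$ we can take $c_{(2)}=1$, $c_{(1)}=2\tau+1/L$ and $c_{(1,1)}=0$.
\end{example}

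\begin{proof}[Proof of Theorem \ref{Main}]
All the elements in the theorem are self--adjoint. Take any word in the $J_{t_i}Y_i$ and expand each letter by Proposition \ref{Linear}. The number of terms does not depend on $L$. Proposition \ref{Wick} applies to each term, since it allows levels and times in any order and with repetitions. By its first claim, every term that involves a partition with two or more parts tends to $0$. By its second claim, the sum of the other terms tends to Wick's formula with covariance $C_{ij}(\tau_i\wedge\tau_j)$.

By \eqref{Martingale}, $P_{t_i-t_1}Y_i$ has the same expansion as $Y_i$, with $W^{(N_i)}_\rho(t_1)$ in place of $W^{(N_i)}_\rho(t_i)$. Also $\state{\cdot}_{t_1}=\omega\circ J_{t_1}$, and $J_{t_1}$ is multiplicative. So the same argument, with all times in Proposition \ref{Wick} equal to $t_1$, gives the convergence in (2) with covariance $C_{ij}(\tau_1)$.

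It remains to identify the integrals. For Laurent polynomials $F$ and $H$, the expansion $(z-w)^{-2}=\sum_{l\geq1}l\,w^{l-1}z^{-l-1}$ gives
$$
\frac1{(2\pi\ii)^2}\iint\limits_{|z|>|w|}F(\theta z)H(\eta/w)\frac{dz\,dw}{(z-w)^2}=\sum_{l\geq1}l\,\theta^l\eta^l\,[u^l]F\,[u^l]H .
$$
Let $\tau_i\leq\tau_j$, and take $\theta=\tau_i$ and $\eta=\eta_i\wedge\eta_j$. If $\eta_i\geq\eta_j$, the choice $(F,H)=(\varphi_i,\varphi_j)$ makes the left side \eqref{Space}. If $\eta_i<\eta_j$, the choice $(F,H)=(\varphi_j,\varphi_i)$ makes it \eqref{Time}. In both cases the right side is $C_{ij}(\tau_i)$.
\end{proof}

The proof also describes the limiting field. Let $\mathcal B_1,\mathcal B_2,\ldots$ be independent Brownian sheets. The limit in Theorem \ref{Main}(1) has the law of
$$
\xi_i=\sum_{l=1}^{k_i}\sqrt l\;\mathcal B_l(\eta_i^l,\tau_i^l)\,[u^l]\varphi_i,\qquad 1\leq i\leq r,
$$
and the limit in (2) is its conditional expectation given the field up to time $\tau_1$. After the substitution $\tau=e^{2s}$ and division by $e^{ls}$, the mode $\mathcal B_l(\eta^l,\tau^l)$ is an Ornstein--Uhlenbeck process of rate $l$ in $s$. This is the behaviour found in \cite{Bo} for the trace of the $l$--th Chebyshev polynomial of a Gaussian Wigner matrix with Ornstein--Uhlenbeck entries.

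\end{document}
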